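# Totally Asynchronous Sum Utility Maximization in the MISO Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider distributed sum utility maximization in the multiple-input, single-output (MISO) interference channel (IFC) when nothing is known about the timing of the backhaul. Known algorithms for this non-convex problem either wait for missing messages or reduce their step sizes according to the delays. We show that neither is necessary. Our algorithm replaces linear interference prices by cubic tariffs, which are renegotiated on each link at that link's own pace. For any number of users, any channels and any smooth utilities, the sum utility stays above a nondecreasing certificate, and all limit points are stationary under arbitrary unbounded delays. For analytic utilities, an arbitrarily small friction term makes the iterates converge to a single stationary point. For the weighted sum rate, the algorithm needs no tuning and we bound its convergence time. The delay of each link enters the leading term with the weight INR/(1+INR), where INR is its interference-to-noise ratio. The only other dependence on the signal-to-noise ratio (SNR) is logarithmic.

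## I. Introduction

Multi-antenna transmitters that share a frequency band can increase their sum utility by coordinating their beams. Each transmitter knows only its own channels, so coordination takes many exchanges over a backhaul network. The links of such a network differ in speed, and they may stall or fail.

Wesemann and Fettweis [1] asked whether asynchronous operation can remove the time that is lost in waiting for these links. They gave an asynchronous scaled gradient projection (SGP) algorithm for the $K$-user MISO IFC. Its step sizes are computed from a-priori bounds on all delays and on the curvature of the utilities. If the delay bound of one interfering link grows, however weak that link is, the step sizes of all gains at its receiver tend to zero. No convergence rate is proved in [1]. Its experiments suggest that asynchronism pays off when strongly coupled users have fast backhaul links.

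This paper removes the delay bounds and the step sizes, and proves a quantitative form of that observation.

### A. Related Work

Sum utility maximization is NP-hard [2], so distributed algorithms aim at stationary points. Distributed pricing [3] and cyclic coordinate descent [2] update one user at a time. The weighted MMSE algorithm [4] and partial linearization [5] work in synchronous rounds. A recent analysis [6] gives an $O(1/\delta^2)$ iteration bound for reaching $\delta$-stationarity with synchronous weighted MMSE schemes. That bound deteriorates at high SNR.

Asynchronous pricing is known to converge in special cases with a supermodular structure. These are single-antenna networks with a class of utilities that excludes the rate [7], and the two-user MISO IFC with restricted utilities and initial points [8].

In the general theory, convergence under unbounded delays rests on contraction or monotonicity properties [9, Ch. 6]. Without them, gradient methods use step sizes that depend on delay bounds [10], which may be chosen link by link [1], [11]. Unbounded delays are treated in [12], [13] by step sizes that depend on the statistics, the current value or a growth bound of the delays. Rates governed by local or average delays are known for convex problems with known delay bounds or prescribed update periods [14], [15]. Finally, a synchronizer [16] lets any synchronous algorithm run under unbounded delays, but one silent link then halts the whole network.

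Several ingredients of our construction are familiar:

- Conjugate variables are used to decouple rates in [4], [17].
- Bounds from the arithmetic-geometric mean inequality are standard in power control [18].
- Measuring curvature against a logarithm is an instance of relative smoothness [19].
- Auxiliary variables on edges appear in asynchronous ADMM [20], and tokens on edges in mutual exclusion [21].
- Dry friction is a known means of obtaining trajectories of finite length [22].

### B. Contributions

We bound the sum utility from below by a function in which two users interact only through two auxiliary numbers per link, called tariffs. A token protects these numbers, while the transmit strategies are never locked. This gives three results.

- **Arbitrary delays (Theorem 1).** For all twice continuously differentiable utilities, every limit point is stationary, provided only that messages eventually arrive. If some links fail, the conclusion still holds for every user whose neighborhood is intact.
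- **Convergence time (Theorem 2).** For the weighted sum rate, an average stationarity gap of $\delta$ per user is reached in time $O(\bar\tau\ln(1+\mathrm{SNR})/\delta^2)$, plus a term of lower order in $1/\delta$. Here $\bar\tau$ is the interference-weighted delay per user, which the algorithm does not know. A weak link that never delivers costs only a constant times its INR. No algorithm can avoid that cost (Proposition 1).
- **Convergence of the iterates (Theorem 3).** With an arbitrarily small friction term, the power gains converge to one stationary point for all analytic utilities, again without any delay bound.

To our knowledge, this is the first non-blocking algorithm for the general $K$-user problem that converges under total asynchronism.

*Outline:* Sections II and III describe the model and the performance measures. Section IV presents the algorithm and the results. Section V applies them to backhaul topologies, and Section VI concludes. The longer proofs are in the appendices.

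*Notation:* Vectors and matrices are boldface, $\|\cdot\|$ is the Euclidean norm, $(t)_+=\max\{t,0\}$, and $\mathbb R_{++}$ is the set of positive reals.

## II. System Model

### A. Power Gain Region

There are $K$ users, each with an $N$-antenna transmitter and a single-antenna receiver that treats interference as noise. The noise power and the power budgets are normalized to one. Let $\mathbf h_{kl}$ be the channel from transmitter $k$ to receiver $l$, and let $g_{k,l}=\|\mathbf h_{kl}\|^2$. Thus $g_{k,k}$ is an SNR, and $g_{k,l}$ is an INR for $k\ne l$.

Transmitter $k$ chooses a correlation matrix $\mathbf Q_k\succeq0$ with $\mathrm{tr}(\mathbf Q_k)\le1$. It produces the power gains $x_{k,l}=\mathbf h_{kl}^H\mathbf Q_k\mathbf h_{kl}\in[0,g_{k,l}]$. The achievable vectors $\mathbf x_k=(x_{k,l})_l$ form the power gain region $\Omega_k$ [23], which is compact, convex and semi-algebraic. We write $\mathbf X=(\mathbf x_1,\ldots,\mathbf x_K)\in\Omega=\prod_k\Omega_k$. Receiver $l$ sees the gains $\mathbf x^l=(x_{k,l})_k$ and the interference-plus-noise power $I_l=1+\sum_{k\neq l}x_{k,l}$.

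Single-stream transmission loses nothing. By the Cauchy–Schwarz inequality, the beamformer $\mathbf Q_k\mathbf h_{kk}/\sqrt{x_{k,k}}$ (zero if $x_{k,k}=0$) attains $x_{k,k}$ with no more power or interference than $\mathbf Q_k$.

**Assumption 1 (Local Knowledge).** As in [1], user $k$ knows its own utility, the vectors $\mathbf h_{kl}$ and the scalars $g_{l,k}$ for all $l$.

### B. Backhaul Model

A *link* $e=(k,l)$ stands for the gain $x_e=x_{k,l}$. It has a transmitter end at user $k$ and a receiver end at user $l$. Our algorithm keeps one message on each link, the *token*, which travels back and forth between the two ends.

A *schedule* specifies when each user is activated and which tokens it has received by then. Every user is activated at time $0$, and a bounded time interval contains finitely many activations. Otherwise the schedule is arbitrary, and it may depend on the state of the algorithm.

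An activation is dated at the instant of its completion, so computation time counts as delay. Simultaneous activations are ordered arbitrarily. Sequence numbers and retransmissions reduce loss and duplication to delay.

**Definition 1 (Total Asynchronism).** A link is *live* if its token is processed infinitely often. A schedule is *totally asynchronous* if all links are live.

## III. Performance Measures and Optimality Conditions

### A. Sum Utility Problem

The problem is

$$\max_{\mathbf X\in\Omega}\;U(\mathbf X)=\sum_{l=1}^K u_l(\mathbf x^l).\tag{P$_0$}$$

A point $\mathbf X$ is *stationary* if, for every user $k$,

$$\nabla_kU(\mathbf X)(\mathbf x'-\mathbf x_k)\le0\quad\forall\,\mathbf x'\in\Omega_k.\tag{C$_0$}$$

The main example is the weighted sum rate,

$$u_l=\omega_l\ln(1+x_{l,l}/I_l),\qquad 0<\omega_l\le1.\tag{1}$$

For this utility we measure stationarity on a decibel scale.

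**Definition 2 (Stationarity Gap).** The gap $G(\mathbf X)$ is the maximum of $\nabla U(\mathbf X)(\mathbf X'-\mathbf X)$ over all $\mathbf X'\in\Omega$ with

$$1+x'_{k,l}\le2(1+x_{k,l}),\qquad I'_l\le2I_l\qquad\forall k,l.\tag{2}$$

Thus $G$ is the largest first-order gain from changes that raise none of these power levels by more than 3 dB. All feasible points near $\mathbf X$ satisfy (2), so $G(\mathbf X)=0$ if and only if $\mathbf X$ is stationary.

### B. Admissible Utilities

Let $\mathcal E$ be the set of links, and let $\mathcal E_l$ contain those whose receiver end is at user $l$.

**Assumption 2 (Utility Representation).** Each link has constants $o_e,w_e>0$ and $\pi_e^-\le\pi_e^+$ such that

$$J_e=\Big[\frac{w_e}{o_e+g_e}+\pi_e^-,\ \frac{w_e}{o_e}+\pi_e^+\Big]\subset\mathbb R_{++}.$$

With the shifted gains $\xi_e=x_e+o_e$, we have $u_l=\tilde u_l(x_{l,l},(\xi_e)_{e\in\mathcal E_l})$ on $\Omega$. The function $\tilde u_l(S,\mathbf y)$ is defined on $[0,g_{l,l}]\times\mathbb R_{++}^{\mathcal E_l}$ and has the following properties:

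1. It is bounded, has a Lipschitz gradient, and is concave in $S$.
2. Its slopes satisfy $\pi_e^-\le-\partial\tilde u_l/\partial y_e\le\pi_e^+$.
3. The function $\varphi_l=\tilde u_l-\sum_{e\in\mathcal E_l}w_e\ln y_e$ is strictly convex in $\mathbf y$.

**Lemma 1 (Scope).**

(a) The weighted sum rate satisfies Assumption 2 with $\mathcal E=\{(k,l):k\ne l,\ g_{k,l}>0\}$ and

$$o_e=w_e=\frac{g_e}{1+g_e},\qquad\pi_e^-=0,\qquad\pi_e^+=1.\tag{3}$$

(b) Assumption 2 holds whenever each $u_l$ is twice continuously differentiable near the feasible values of $\mathbf x^l$.

*Proof.* (a) Let $R(S,I)=\ln(1+S/I)$ for $I\ge1$. For $I<1$, use the tangent extension $R(S,I)=\ln(1+S)+(1-I)S/(1+S)$. Then $R$ is concave in $S$ and convex in $I$, and $0\le-\partial_IR\le1$. Take $\tilde u_l=\omega_lR\big(S,1+\sum_{e\in\mathcal E_l}(y_e-w_e)\big)$. The second argument exceeds $1-K$, so $\tilde u_l$ is bounded and has a Lipschitz gradient.

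(b) Let $\mathcal E$ contain all pairs with $g_{k,l}>0$, including those with $k=l$, and let $o_e=1$. Multiply $u_l$ by a smooth compactly supported cutoff that equals one near the feasible values. Let $\tilde u_l(S,\mathbf y)$ be this product evaluated at $\mathbf y-\mathbf 1$, which does not depend on $S$. Its gradient and Hessian are bounded and vanish outside a bounded set. Hence all conditions hold for large $w_e$. ∎

## IV. Totally Asynchronous Optimization

Linear prices fail under unbounded delays. Take $K=2$, $N=1$, direct gains $1$ and cross gains $2$. A user that was last told the interference-plus-noise power $I$ and the price $\pi$ maximizes $\ln(1+p/I)-2\pi p$ over its power $p\in[0,1]$. Start from silence, and deliver messages only when both users are close to their maximizers.

Both users first go to $p\approx1$ and report $\pi\approx1/2$. They then learn that $I\approx3$, return to $p\approx0$ and report $\pi\approx0$. The sum rate is therefore close to zero infinitely often. Smaller fixed step sizes only lengthen the cycle.

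### A. Decoupling by Tariffs

Receiver $l$ holds a price $\eta_e\in J_e$ for each $e\in\mathcal E_l$. Define

$$f_l(S,\boldsymbol\eta)=\min_{\mathbf y>0}\ \big[\varphi_l(S,\mathbf y)+\boldsymbol\eta^T\mathbf y\big].\tag{4}$$

As a minimum of concave functions, $f_l$ is jointly concave. The minimizer $\mathbf y$ exists, is unique, and is characterized by

$$\eta_e=\frac{w_e}{y_e}-\frac{\partial\tilde u_l}{\partial y_e}(S,\mathbf y).\tag{5}$$

By Danskin's theorem, $\partial f_l/\partial\eta_e=y_e$ and $\partial_Sf_l=\partial_S\tilde u_l(S,\mathbf y)$. Inserting $\mathbf y=\boldsymbol\xi$ in (4) gives

$$u_l\ge f_l(x_{l,l},\boldsymbol\eta)+\sum_{e\in\mathcal E_l}(w_e\ln\xi_e-\xi_e\eta_e).\tag{6}$$

Only the products $\xi_e\eta_e$ still couple different users. For any $a,b>0$, the arithmetic-geometric mean inequality gives

$$\xi\eta\le\frac13\Big(a\xi^3+b\eta^3+\frac1{ab}\Big).\tag{7}$$

The *tariff* $a_e$ belongs to the transmitter end and the tariff $b_e$ to the receiver end. The only shared term on the right of (7) is $1/(ab)$, and it contains neither a gain nor a price.

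Between two visits of a token, a user may move far away and come back. To control such excursions, each end keeps a record of them. Consider an end with variable $z$ (that is, $\xi_e$ or $\eta_e$) and tariff $a$. Its *amplitude* is $A=(az^3)^{1/2}$. It stores an *anchor* $\mu>0$ and a *record* $r\ge0$, and it charges itself

$$c(z)=\tfrac13\max\{A^2,\ A^2+r^2-(A-\mu)^2\}.\tag{8}$$

The second entry equals $2\mu A-\mu^2+r^2$, so $c$ is convex in $z$. We mark the charge, amplitude, anchor and record of a receiver end by a prime. The *certificate* is

$$V=\sum_lf_l+\sum_{e\in\mathcal E}\Big[w_e\ln\xi_e-c_e(\xi_e)-c'_e(\eta_e)-\frac1{3a_eb_e}\Big].\tag{9}$$

By (6)–(8), $V\le U(\mathbf X)$ in every state.

### B. The Tariff Algorithm

*Initialization:* Choose $\mathbf X^0\in\Omega$ and define $\eta_e\in J_e$ by (5) with $\mathbf y=\boldsymbol\xi$. Set $a_e=\eta_e/\xi_e^2$ and $b_e=\xi_e/\eta_e^2$. At both ends set $\mu=\sqrt{\xi_e\eta_e}$ and $r=0$. Give the token, which carries the tariff of the opposite end, to either end. In this state $V=U(\mathbf X^0)$.

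*Activation of user $k$:*

1. *Tariff update.* For each token held, let $b$ be the tariff it carries, and let $z,a,\mu,r$ belong to the end that holds it. Set
$$a\leftarrow(bz^3)^{-1/2},\qquad\mu\leftarrow(az^3)^{1/2},\qquad r\leftarrow0,\tag{10}$$
and return the token with the new $a$.
2. *Local optimization.* Over $\mathbf x_k\in\Omega_k$ and $\eta_e\in J_e$, $e\in\mathcal E_k$, solve the convex problem
$$\max\ f_k(x_{k,k},\boldsymbol\eta)-\sum_{e\in\mathcal E_k}c'_e(\eta_e)+\sum_{e=(k,l)}\big[w_e\ln\xi_e-c_e(\xi_e)\big].\tag{P$_1$}$$
3. *Record update.* At each of the user's ends, set $r\leftarrow\max\{r,|A-\mu|\}$.

A user may be activated with any set of tokens, including none, so it never waits. Each message is one real number.

For the weighted sum rate with $\mathbf X^0=\mathbf 0$, we have $\xi_e=w_e$ and $\eta_e=1$, and Assumption 1 suffices for the initialization. In other cases, the link constants and initial values are exchanged once beforehand.

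### C. Convergence under Arbitrary Delays

Quantities at time $t$ refer to the state after the last completed activation. The *mismatch* of a link is

$$s_e=r_e+r'_e+|\mu_e-\mu'_e|.$$

The tariff updates on $e$ divide time into *periods* $n=0,1,\ldots$, of which the last may be infinitely long. Let $\bar s_{e,n}$ be the supremum of $s_e$ over period $n$, and let $\Delta=\max_\Omega U-U(\mathbf X^0)$. The analysis rests on an inequality in which no delay appears.

**Lemma 2 (Mismatch Budget).** For every schedule, $V$ is nondecreasing and

$$\sum_{e\in\mathcal E}\sum_n\bar s_{e,n}^{\,2}\le75\,\Delta.\tag{11}$$

*Proof.* See Appendix A. ∎

Let $\mathcal N_k$ be the union of $\mathcal E_k$ and all $\mathcal E_l$ with $(k,l)\in\mathcal E$. These are the links whose gains enter $\nabla_kU$.

**Theorem 1 (Convergence without Delay Bounds).** Under Assumption 2, the following holds for every schedule.

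1. $U(\mathbf X^0)\le V(t)\le U(\mathbf X(t))$ at all times, and $V$ is nondecreasing.
2. If the links in $\mathcal N_k$ are live, every limit point of $\mathbf X(t)$ satisfies (C$_0$) for user $k$, whatever happens on the other links.
3. If the schedule is totally asynchronous, then $U(\mathbf X(t))-V(t)\to0$. The sum utility converges, and every limit point is stationary.

*Proof.* See Appendix B. ∎

### D. Convergence Time for the Weighted Sum Rate

Fix a horizon $T>0$. Let $\tau_e\le T$ be the length of the longest subinterval of $[0,T]$ without a tariff update on $e$. If tokens are processed on arrival, $\tau_e$ is at most the largest one-way delay of the link. Call $e$ *weak* if $g_e\le1$ and *strong* otherwise. Let $\tau^+$ be the largest $\tau_e$ of a strong link, or zero if there is none.

**Theorem 2 (Convergence Time).** Consider the utility (1) with the constants (3). There is a universal constant $C$ such that, for all channels, all schedules, all $T$ and every set $\mathcal D$ of weak links,

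$$\frac1T\int_0^TG(\mathbf X(t))\,dt\le C\Bigg[\sqrt{\frac\Delta T\sum_{e\notin\mathcal D}w_e\tau_e}+\frac{\Delta\tau^+}T+\sum_{e\in\mathcal D}w_e\Bigg].\tag{12}$$

*Proof.* See Appendix C, which gives the unoptimized value $C=3\cdot10^4$. ∎

With $\mathrm{SNR}=\max_kg_{k,k}$ we have $\Delta\le K\ln(1+\mathrm{SNR})$. Take $\mathcal D=\emptyset$. The average gap per user is then at most $\delta$ once $T$ exceeds a universal constant times

$$\ln(1+\mathrm{SNR})\Big(\frac{\bar\tau}{\delta^2}+\frac{\tau^+}\delta\Big),\qquad\bar\tau=\frac1K\sum_{e}\frac{g_e}{1+g_e}\,\tau_e.\tag{13}$$

By comparison, the worst-case curvature of the rate in the normalized gain $x_{k,k}/g_{k,k}$, which enters the fixed step sizes of [1], is of order $g_{k,k}^2$.

The set $\mathcal D$ is used only in the analysis. It shows that a weak link costs at most $Cw_e$, even if it never delivers. This order cannot be improved.

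**Proposition 1 (Cost of a Silent Link).** Let $0<g\le1$. For every algorithm obeying Assumption 1, there is a two-user network with a single link, of gain $g$, such that $\mathbb E\,G(\mathbf X(T))\ge g/36$ if no message arrives by time $T$.

*Proof.* Take $N=1$, unit weights, $g_{1,2}=g$, $g_{2,1}=0$, $g_{1,1}=g/9$ and $g_{2,2}\in\{0,1\}$. Every feasible point satisfies (2). The distribution of the power $p_1$ at time $T$ does not depend on $g_{2,2}$.

If $g_{2,2}=0$, moving to $p_1=1$ shows that $G\ge(1-p_1)g/18$. If $g_{2,2}=1$, moving to $(p_1,p_2)=(0,1)$ shows that

$$G\ge p_1(gp_2/6-g/9)+(1-p_2)/3\ge p_1g/18.$$

The two expected gaps sum to at least $g/18$. ∎

### E. Convergence of the Iterates

Theorem 1 does not exclude an endless drift along a continuum of stationary points. A small modification rules this out.

User $k$ keeps a counter $\nu_k$ and attaches it to the tokens it sends. At the start of an activation, it sets $\nu_k$ to one plus the minimum, over its ends, of the last counter received there (initially $0$). It then subtracts the *friction*

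$$\epsilon\,\nu_k^{-1/4}\,\|\mathbf x_k-\mathbf x_k^{\rm old}\|\tag{14}$$

from the objective of (P$_1$). Here $\epsilon>0$ is arbitrary and $\mathbf x_k^{\rm old}$ is the value before the activation. A user without links omits (14). The local problem remains convex, and no user waits.

**Theorem 3 (Convergence to a Single Point).** Let Assumption 2 hold, and let $U$ be real analytic near $\Omega$, as is the case for (1). With the friction (14), the trajectory $\mathbf X(t)$ has finite length and converges to a stationary point under every totally asynchronous schedule. Part 1 of Theorem 1 remains valid, and so does Theorem 2 with the additional term $\epsilon\sum_k\operatorname{diam}\Omega_k$.

*Proof.* See Appendix D. ∎

*Remark 1.* Theorem 1 and Lemma 1(b) use only that each $\Omega_k$ is compact and convex and that each link carries a bounded affine function of one user's variable. The convergence claim of Theorem 3 also uses that $\Omega$ is semi-algebraic. Parallel links are allowed. These results therefore cover multi-carrier and MIMO networks, with one link per real coordinate of a received covariance matrix. They also cover the proportional fair utility on the restricted regions used in [1].

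## V. Backhaul Topologies

We evaluate (13) for the three topologies that were simulated in [1]. Let the users lie on a line, with $g_{k,l}\le\Gamma|k-l|^{-\alpha}$ for $k\ne l$, where $\Gamma\ge1$ and $\alpha>2$. One backhaul hop takes time $d$, and tokens are processed on arrival. The constants below depend only on $\alpha$.

1. *Mesh.* Here $\tau_e\le d$, so $\bar\tau=O(d\,\Gamma^{1/\alpha})$. A synchronous round also takes time of order $d$, so there is no waiting time to save.
2. *Daisy chain.* Here $\tau_e\le|k-l|d$, which gives $\tau^+\le d\,\Gamma^{1/\alpha}$ and
$$\bar\tau\le2d\sum_{j\ge1}j\min\{1,\Gamma j^{-\alpha}\}=O(d\,\Gamma^{2/\alpha}).$$
The time to reach a given gap per user is independent of $K$. In contrast, a single synchronous round over all links takes $(K-1)d$.
3. *Permuted daisy chain.* If the radio neighbors have gains of order one and are separated by order $K$ hops, then $\bar\tau$ is of order $Kd$ for fixed $\Gamma$. The bound loses its advantage over synchronous rounds.

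This agrees with the experiments in [1], where asynchronous SGP had a clear advantage over synchronous SGP only in the second case.

## VI. Conclusion

Stationary points of the sum utility problem can be reached without delay bounds, step sizes or waiting, for any number of users. The tariff algorithm confines each slow link to one term of a certificate that never decreases. For the weighted sum rate, its convergence time is bounded in terms of the interference-weighted delay.

The guarantees concern stationarity and not global optimality. They assume that the convex local problems are solved exactly. It remains open whether the factor $\delta^{-2}$ in (13) can be improved for the sum rate, and whether the bound must grow with the number of strong interferers per receiver.

## Appendix A: Proof of Lemma 2

The terms of (9) that depend on the gains and prices of user $k$ are exactly those in (P$_1$). Hence Step 2 does not decrease $V$. Step 3 leaves each charge unchanged at the current point. Afterwards $r\ge|A-\mu|$, so the second entry attains the maximum in (8).

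Now fix a link and number its tariff updates $n=1,2,\ldots$. They alternate between the two ends. Let $\mu_n$ be the anchor set by update $n$, and let $\mu_{-1}=\mu_0$ be the initial anchor. Let $A_n$ and $r_n$ be the amplitude and record of the updating end just before update $n$. Its anchor at that moment is $\mu_{n-2}$.

An end changes its tariff only while it holds the token. The value $b$ in (10) is therefore the *current* tariff of the other end. After the update, $az^3=1/(ab)=\mu_n^2$, and initially $1/(ab)=\mu_0^2$. The update does not change the product of $az^3$ and $1/(ab)$, so

$$\mu_n^2=A_n\mu_{n-1}.\tag{15}$$

The quantity $3c+1/(ab)$ thus changes from $A_n^2+r_n^2-(A_n-\mu_{n-2})^2+\mu_{n-1}^2$ to $2A_n\mu_{n-1}$. Hence $V$ increases by $\gamma_n^2/3$, where $\gamma_n\ge0$ is given by

$$\gamma_n^2=(A_n-\mu_{n-1})^2+\rho_n^2,\qquad\rho_n^2=r_n^2-(A_n-\mu_{n-2})^2\ge0.$$

This proves monotonicity. Since $V\le\max U$, the sum of all $\gamma_n^2$ over all links is at most $3\Delta$.

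Put $\gamma_0=0$. By (15), $\mu_n$ lies between $A_n$ and $\mu_{n-1}$, so $|\mu_n-\mu_{n-1}|\le\gamma_n$. The triangle inequality in the plane gives

$$r_n=\|(\rho_n,A_n-\mu_{n-2})\|\le\gamma_n+\gamma_{n-1}.$$

During period $n$, the anchors are $\mu_{n-1}$ and $\mu_n$. Records only grow until they are reset, so they are at most $r_{n+1}$ and $r_{n+2}$. If update $n+2$ takes place, we obtain

$$\bar s_{e,n}\le2\gamma_n+2\gamma_{n+1}+\gamma_{n+2}.\tag{16}$$

Take any finite initial part of the schedule and extend it by two more updates on every link. The extension is again a schedule, and (16) applies to every period of the initial part. By Minkowski's inequality, the sum in (11) for the initial part is at most $5^2\cdot3\Delta$. Letting the initial part grow proves (11). ∎

## Appendix B: Proof of Theorem 1

Let $m_e$ and $M_e$ be the smallest and the largest of $A_e,A'_e,\mu_e,\mu'_e$, and let $D_e=M_e^2-m_e^2$. Then $M_e-m_e\le s_e$. For each receiver, $\mathbf y$ denotes the minimizer in (4) at its current variables.

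**Lemma 3 (Local Optimality).** At every time there are numbers $p_e$ such that, for all $k$ and all $\mathbf x'\in\Omega_k$,

$$\partial_S\tilde u_k(x_{k,k},\mathbf y)\,(x'_{k,k}-x_{k,k})+\sum_{e=(k,l)}\Big(\frac{w_e}{\xi_e}-p_e\Big)(x'_e-x_e)\le0.\tag{17}$$

Moreover, $p_e\xi_e$, $y_e\eta_e$ and $\xi_e\eta_e$ all lie in $[m_e^2,M_e^2]$. In particular,

$$\xi_e|p_e-\eta_e|\le D_e,\qquad\eta_e|y_e-\xi_e|\le D_e.\tag{18}$$

*Proof.* Consider the last instance of (P$_1$) solved by each user. Its optimality conditions provide subgradients $p_e$ of $c_e$ and $\hat y_e$ of $c'_e$ for which (17) holds. They also show that $y_e-\hat y_e$ is zero in the interior of $J_e$, nonnegative at the upper endpoint, and nonpositive at the lower endpoint.

For the two branches of (8), the product of $z$ and the derivative is $A^2$ and $\mu A$, respectively. Amplitudes and anchors do not change between the activations of their user. Hence $p_e\xi_e$ and $\hat y_e\eta_e$ lie in $[m_e^2,M_e^2]$. The same holds for $\xi_e\eta_e$, because it is the geometric mean of $A_e^2$, $A_e'^2$ and $1/(a_eb_e)$, and the last number is the square of one of the anchors.

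It remains to show that $y_e$ lies between $\hat y_e$ and $\xi_e$. This is clear in the interior of $J_e$. At the upper endpoint, (5) gives $y_e\le o_e$, so $\hat y_e\le y_e\le\xi_e$. At the lower endpoint, (5) gives $y_e\ge o_e+g_e$, so $\xi_e\le y_e\le\hat y_e$. ∎

Part 1 of the theorem follows from Lemma 2 and $V\le U$. In the rest of the proof, $C_0$ denotes constants that depend on the problem but not on the schedule.

All $\xi_e$ and $\eta_e$ stay in compact subsets of $\mathbb R_{++}$. The update (10) reads $\ln a\leftarrow-\frac12\ln b-\frac32\ln z$, so the logarithms of the tariffs stay bounded. Hence all amplitudes, anchors and records are bounded, and $D_e\le C_0s_e$. By (18),

$$|p_e-\eta_e|+|y_e-\xi_e|\le C_0s_e.$$

By (5), $y_e$ is bounded away from zero, and for $e\in\mathcal E_l$

$$\frac{w_e}{\xi_e}-p_e=\frac{\partial\tilde u_l}{\partial y_e}(x_{l,l},\mathbf y)+\Big(\frac{w_e}{\xi_e}-\frac{w_e}{y_e}\Big)+(\eta_e-p_e).\tag{19}$$

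The directional derivatives of $U$ within $\Omega$ are given by the gradients of the $\tilde u_l$ at $\mathbf y=\boldsymbol\xi$. These gradients are Lipschitz, so (17) and (19) yield

$$\nabla_kU(\mathbf X)(\mathbf x'-\mathbf x_k)\le C_0\|\mathbf x'-\mathbf x_k\|\sum_{e\in\mathcal N_k}s_e.\tag{20}$$

On a live link, (11) implies $s_e(t)\to0$. This proves Part 2.

For Part 3, write

$$U-V=\sum_l\big[\varphi_l(x_{l,l},\boldsymbol\xi)+\boldsymbol\eta^T\boldsymbol\xi-f_l\big]+\sum_e\Big[c_e+c'_e+\frac1{3a_eb_e}-\xi_e\eta_e\Big].$$

Each term of the first sum is at most $C_0\|\boldsymbol\xi-\mathbf y\|$. Each term of the second is at most $D_e+s_e^2/3$. Therefore

$$0\le U-V\le C_0\sum_es_e.\tag{21}$$

The right side tends to zero, and $V$ is monotone and bounded. ∎

## Appendix C: Proof of Theorem 2

We first bound $G$ by the $D_e$, then bound the $D_e$ by the mismatches, and finally integrate. Note that $w_e\ge g_e/2$ on weak links and $w_e\ge1/2$ on strong links. On a weak link, $\xi_e/w_e\in[1,3]$ and $\eta_e\in[1/3,2]$.

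*Step 1: Errors at one receiver.* Fix $l$. In this step all sums run over $\mathcal E_l$. Write

$$S=x_{l,l},\qquad I=I_l,\qquad\hat I=1+\sum(y_e-w_e),\qquad B_l=\sum D_e.$$

Then $\hat I-I=\sum(y_e-\xi_e)$. Let $\pi=-\omega_l\partial_IR$ and $\beta=\omega_l\partial_SR$ at $(S,I)$, and let $\hat\pi$ and $\hat\beta$ be the same quantities at $(S,\hat I)$. By (5),

$$\eta_e=w_e/y_e+\hat\pi.\tag{22}$$

If $y_e<w_e$, then $\eta_e\ge1$. Since $w_e\le\xi_e$, (18) gives

$$\sum(w_e-y_e)_+\le B_l.\tag{23}$$

We claim that

$$I\,|\hat\pi-\pi|\le4B_l,\qquad(1+S)\,|\hat\beta-\beta|\le4B_l.\tag{24}$$

Suppose first that $\hat I\ge I$. We have $\pi=\omega_l\big(\frac1I-\frac1{I+S}\big)$ and $\beta=\frac{\omega_l}{I+S}$, and likewise at $\hat I$. Both left sides of (24) are therefore at most

$$\frac{\hat I-I}{\hat I}\le\sum\min\Big\{1,\frac{(y_e-\xi_e)_+}I\Big\}.$$

For a weak link, the summand is at most $3D_e$, because $\eta_e\ge1/3$ and $I\ge1$. For a strong link with $v=(y_e-\xi_e)/\xi_e>0$, the summand is at most $\min\{1,v\}$, because $\xi_e\le I$. By (18) and (22),

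$$D_e\ge\frac{w_ev}{1+v}\ge\frac{\min\{1,v\}}4.$$

This proves (24) in the first case.

Suppose now that $\hat I<I$, and put $\tilde I=\max\{\hat I,1\}$. Since $\hat\pi\le\eta_e$,

$$I(\hat\pi-\pi)=\hat\pi\,(I-\tilde I)\,\frac{I+\tilde I+S}{I+S}\le2\hat\pi\sum(\xi_e-y_e)_+\le2B_l.$$

Furthermore,

$$0\le(1+S)(\hat\beta-\beta)\le\frac{I-\tilde I}I+(1-\hat I)_+.$$

We have $\xi_e/I\le x_e/(1+x_e)+w_e\le2w_e$. Thus $y_e<\xi_e$ implies $\eta_e\ge w_e/\xi_e\ge1/(2I)$, and the first term is at most $2B_l$. The second is at most $B_l$ by (23). This completes the proof of (24).

*Step 2: The gap.* Let $\mathbf X'\in\Omega$ satisfy (2). Then

$$|x'_{l,l}-x_{l,l}|\le1+x_{l,l},\qquad|x'_e-x_e|\le\min\{g_e,1+x_e\}\le2\xi_e,\qquad\sum_{e\in\mathcal E_l}|x'_e-x_e|\le3I_l.$$

By (18), (19) and (22),

$$\xi_e\Big|\frac{w_e}{\xi_e}-p_e+\hat\pi\Big|\le\frac{w_e}{y_e}|y_e-\xi_e|+D_e\le2D_e.$$

Subtract the nonpositive left sides of (17) from $\nabla U(\mathbf X)(\mathbf X'-\mathbf X)$, and group the remainder by receivers. At receiver $l$, the errors just bounded contribute at most $4B_l$. By (24), the error $\hat\pi-\pi$ contributes at most $12B_l$, and $\hat\beta-\beta$ contributes at most $4B_l$. Hence

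$$G(\mathbf X)\le20\sum_lB_l.\tag{25}$$

*Step 3: Weak links.* The rule (10) keeps its form in the normalized quantities $w_e^2a_e$, $b_e/w_e$, $\xi_e/w_e$ and $\eta_e$. Both normalized variables lie in $[1/3,3]$. Both normalized tariffs start in $[1/27,27]$, and (10) keeps them there. Hence $M_e\le27\sqrt{w_e}$. Also $m_e^2\le\xi_e\eta_e\le6w_e$. It follows that

$$D_e\le\min\{30\sqrt{w_e}\,s_e,\ 729\,w_e\}.\tag{26}$$

*Step 4: Strong links.* Fix $l$ again and put $\lambda_e=\hat\pi(y_e-w_e)_+$. Since $\hat\pi\le1/\max\{\hat I,1\}$, (23) gives

$$\sum_{e\in\mathcal E_l}\lambda_e=\hat\pi\Big[\hat I-1+\sum_{e\in\mathcal E_l}(w_e-y_e)_+\Big]\le1+B_l.$$

By Lemma 3 and (22), $m_e^2\le y_e\eta_e\le2w_e+\lambda_e$. Therefore

$$D_e\le s_e(2m_e+s_e)\le2\sqrt{2w_e}\,s_e+2\sqrt{\lambda_e}\,s_e+s_e^2.$$

Let $q_l^2$ be the sum of $s_e^2$ over the strong links in $\mathcal E_l$. Summing over these links,

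$$2\sum\sqrt{\lambda_e}\,s_e\le2q_l\sqrt{1+B_l}\le2q_l+2q_l^2+B_l/2,\qquad q_l\le\sum\sqrt{2w_e}\,s_e.$$

Add the weak links by (26), move $B_l/2$ to the left side, and apply (25). This gives

$$G(\mathbf X)\le1200\sum_{e\notin\mathcal D}\sqrt{w_e}\,s_e+120\sum_{e\text{ strong}}s_e^2+29160\sum_{e\in\mathcal D}w_e.\tag{27}$$

*Step 5: Integration.* Put $E_e=\sum_n\bar s_{e,n}^{\,2}$. Then $\int_0^Ts_e^2\,dt\le\tau_eE_e$, and $\sum_eE_e\le75\Delta$ by Lemma 2. Two applications of the Cauchy–Schwarz inequality give

$$\frac1T\int_0^T\sum_{e\notin\mathcal D}\sqrt{w_e}\,s_e\,dt\le\sum_{e\notin\mathcal D}\sqrt{\frac{w_e\tau_eE_e}T}\le\sqrt{\frac{75\Delta}T\sum_{e\notin\mathcal D}w_e\tau_e}.$$

The time average of the second sum in (27) is at most $75\Delta\tau^+/T$. This proves (12). ∎

## Appendix D: Proof of Theorem 3

The friction vanishes at the old point. Step 2 of the algorithm therefore increases $V$ by at least the amount (14), and Lemma 2 is unchanged. In Lemma 3 and in (20), the only change is the additional term $\epsilon\nu_k^{-1/4}\|\mathbf x'-\mathbf x_k\|$ on the right sides of (17) and (20). Inequality (21) is unchanged. This gives the last sentence of the theorem.

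The connected components of the link graph are independent problems, and a user without links solves its concave problem at time $0$ and keeps the solution. We may thus assume that the graph is connected and has at least one link.

*Counters.* All links are live, so by induction all counters tend to infinity. By (20) and (21), every limit point of $\mathbf X(t)$ is stationary and has the utility $V_\infty=\lim V(t)$.

The counters of linked users differ by at most one, and the largest counter grows in unit steps. Let $t_j$ be the activation at which it reaches $j(K+1)$. At $t_j$, every received counter is at most $j(K+1)$. At $t_{j+1}$, every user's counter is at least $j(K+1)+2$. Hence every end processes a token in between, and the instants $t_j$ lie in distinct periods of every link.

By (11), for each $n$ there is a $j\in[n,2n]$ with

$$\sum_es_e(t_j)\le C_0n^{-1/2}.\tag{28}$$

At this instant all counters are at least $n$.

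*Decay of the certificate gap.* Let $\sigma(\mathbf X)$ be the distance from $\nabla U(\mathbf X)$ to the normal cone of $\Omega$ at $\mathbf X$. We use the nonsmooth Łojasiewicz inequality [24, Theorem 3.1] in the following form. If $U$ is real analytic near a compact convex semi-algebraic set $\Omega$ and $\mathbf X^*$ is stationary, then there are $\theta<1$ and $C_1$ such that

$$|U(\mathbf X)-U(\mathbf X^*)|^\theta\le C_1\,\sigma(\mathbf X)$$

for all $\mathbf X\in\Omega$ near $\mathbf X^*$. The set of limit points is compact, so one pair $\theta\in[1/2,1)$ and $C_1$ works on a neighborhood of that set. The trajectory eventually stays in this neighborhood. From now on, $C_1$ denotes constants that do not depend on $n$.

At the instant in (28), the modified inequality (20) gives $\sigma\le C_1n^{-1/4}$, and (21) gives $U-V\le C_1n^{-1/2}$. Since $V$ is nondecreasing, for large $n$

$$V_\infty-V(t_{2n})\le|V_\infty-U(\mathbf X(t_j))|+U(\mathbf X(t_j))-V(t_j)\le C_1n^{-1/(4\theta)}.$$

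*Finite length.* Between $t_{2n}$ and $t_{4n}$, all counters are at most $4n(K+1)$. Every move increases $V$ by at least its friction. The length of the trajectory in this interval is therefore at most

$$\epsilon^{-1}\big(4n(K+1)\big)^{1/4}\big(V_\infty-V(t_{2n})\big)\le C_1n^{-(1-\theta)/(4\theta)}.$$

These bounds are summable over $n=2^i$. Hence $\mathbf X(t)$ has finite length and converges, and its limit is stationary. ∎
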